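# Equivariant Towers and Fixed Points of Finite Groups on Contractible 2-Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casacuberta and Dicks conjectured that a finite group acting on a contractible 2-complex has a fixed point. This is a theorem for finite complexes. We show that the conjecture for arbitrary complexes follows from Whitehead's asphericity conjecture. We prove it unconditionally for complexes with non-positive towers, and for complexes whose finite subcomplexes embed in 3-manifolds. We do not obtain an unconditional proof of the full conjecture. The method is to replace an infinite complex by a finite one at the top of an equivariant tower.

## 1. Introduction

We study actions of finite groups on contractible 2-complexes that need not be finite or locally finite. Complexes and maps are combinatorial, complexes have dimension at most two, and a group element that preserves a cell fixes it pointwise. A complex is *one-connected* if it is connected and simply connected. A *tower* is a finite composition of inclusions and covering maps between connected complexes. It is *cyclic* if each of its covering maps is infinite cyclic.

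Casacuberta and Dicks [3] conjectured that every action of a finite group on a contractible 2-complex has a fixed point. The main result says what a counterexample would have to contain.

**Theorem 1.1.** *Suppose that a finite group $G$ acts without a fixed point on a contractible 2-complex $Y$. Then both of the following hold.*

1. *There is a finite connected non-aspherical complex $X$ that is a subcomplex of a contractible 2-complex and admits a tower $X\to Y$.*
2. *There is a finite acyclic complex $Z$ that admits a cyclic tower $Z\to Y$ and whose fundamental group has a non-trivial finite quotient.*

Whitehead [21] asked whether every connected subcomplex of an aspherical 2-complex is aspherical. The first statement gives the following.

**Corollary 1.2.** *Whitehead's asphericity conjecture implies the Casacuberta–Dicks conjecture, for all finite groups and all contractible 2-dimensional $G$-CW complexes.*

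We treat Whitehead's conjecture as open, as does Ivanov's recent account [11], and we do not use the proof claimed in [12]. Corollary 1.2 is therefore a reduction and falls short of a proof of the Casacuberta–Dicks conjecture. The results of Section 1.1 are unconditional.

The earlier work is as follows. Casacuberta and Dicks proved their conjecture for solvable groups, as did Segev [19]. Oliver and Segev [15] determined which finite groups act without a fixed point on an acyclic 2-complex. Corson [5] proved the conjecture for diagrammatically reducible complexes. The case of finite complexes was settled by Sadofschi Costa and by Piterman and Sadofschi Costa, in the following form.

**Theorem 1.3** ([18, Theorem A], completed in [17]). *If a finite group acts without a fixed point on a finite acyclic 2-complex $X$, then $\pi_1X$ has a non-trivial finite-dimensional unitary representation. In particular, $X$ is not contractible.*

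Its proof computes the degree of a map between compact manifolds and needs $X$ to be finite. Passing to a subcomplex does not give the general case, because a finite subcomplex of a contractible 2-complex is not known to lie in a finite acyclic one. We pass to towers instead.

The equivariant tower construction is due to Hanlon and Martínez-Pedroza [7], building on Papakyriakopoulos and on Howie [9]. They apply it to finite groups to show that fixed point sets in one-connected diagrammatically reducible complexes are contractible, taking non-emptiness from Corson. Here it is used to produce the fixed point. Controlling second homology through infinite cyclic covers goes back to Adams [1] and Howie [9]. The contribution of this paper is to combine these tools with Theorem 1.3. We have not found Theorem 1.1 or Corollary 1.2 in the literature.

### 1.1 Sample applications

Following Chemtov and Wise [4], a complex $Y$ has *non-positive towers* if, for every tower $Z\to Y$ with $Z$ finite, either $\chi(Z)\le 0$ or $Z$ is contractible. Complexes with non-positive immersions have this property. So do one-connected diagrammatically reducible complexes: by [5] their finite subcomplexes collapse to graphs, and hence so does every finite complex immersed in them. The next result therefore extends the fixed point theorems of [5] and [7].

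**Corollary 1.4.** *If a finite group $G$ acts on a contractible 2-complex $Y$ with non-positive towers, then $Y^G$ is non-empty and contractible.*

Chemtov and Wise conjecture that every contractible 2-complex has non-positive towers [4, Conjecture 1.4]. Their conjecture thus also implies that of Casacuberta and Dicks.

In the next statement, the action need not extend to any 3-manifold.

**Corollary 1.5.** *Let $Y$ be a contractible 2-complex each of whose finite subcomplexes PL-embeds in a 3-manifold. Then every action of a finite group on $Y$ has a fixed point.*

A proper $\Gamma$-complex is a *model for* $\underline E\Gamma$ if every finite subgroup has a contractible fixed point set.

**Theorem 1.6.** *Let $\Gamma$ act properly on a contractible 2-complex $Y$ with non-positive towers. Then $Y$ is a model for $\underline E\Gamma$, and every finitely presented subgroup $\Lambda\le\Gamma$ has a cocompact model for $\underline E\Lambda$ of dimension at most two.*

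### 1.2 Finite cores and the proof of Theorem 1.1

Two finite replacements for $Y$ are needed. The first is a special case of the immersed cores of [7].

**Theorem 1.7** (Finite cores). *Let a finite group $G$ act on a one-connected 2-complex $Y$, and let $K\subset Y$ be a finite subcomplex.*

1. *There is a sequence of $G$-maps of finite connected $G$-complexes*
$$X_n\to\cdots\to X_1\to X_0\subset Y$$
*in which $X_{i+1}$ is a subcomplex of the universal cover of $X_i$, and $X_n$ is one-connected. The inclusion of $K$ factors through $X_n$.*
2. *If $Y$ is contractible, there is a finite acyclic $G$-complex $Z$ with a $G$-map $Z\to Y$ that is a cyclic tower.*

*Proof of Theorem 1.1.* Take the sequence in Theorem 1.7(1). Since $X_n$ maps equivariantly to $Y$, it has no fixed point. By Theorem 1.3 it is not contractible. Being one-connected, it is not aspherical.

Let $k$ be the least index for which $X_k$ is not aspherical. If $k=0$, then $X_k$ is a subcomplex of $Y$. If $k>0$, then $X_k$ is a subcomplex of the universal cover of the aspherical complex $X_{k-1}$. In either case $X=X_k$ lies in a contractible 2-complex. This proves (1).

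Now take $Z$ as in Theorem 1.7(2). It has no fixed point, so by Theorem 1.3 the group $\pi_1Z$ has a non-trivial unitary representation. The image is a finitely generated linear group, hence residually finite by Malcev's theorem [14]. This proves (2). ∎

*Proof of Corollary 1.2.* For combinatorial complexes this is Theorem 1.1(1).

Let $Y$ be a contractible 2-dimensional $G$-CW complex. The attaching map of a 2-cell with stabilizer $H$ lands in the graph $(Y^{(1)})^H$, where it is homotopic to a closed edge path. This path is non-constant because $H_2(Y)=0$. Choose one such homotopy for each orbit of 2-cells and translate it by $G$. The resulting combinatorial $G$-complex is $G$-homotopy equivalent to $Y$. It is therefore contractible, and it has a fixed point exactly when $Y$ does. ∎

### 1.3 Outline of the paper

Section 2 lifts finite group actions to covers. Section 3 builds the towers and proves Theorem 1.7. Section 4 proves the statements of Section 1.1.

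## 2. Lifting finite group actions

The first lemma is the form of the lifting results of [7, Section 2] that we need.

**Lemma 2.1** (Lifting an action). *Let $f\colon D\to X$ be a $G$-map, where $D$ is one-connected and $X$ is connected. Let $p\colon\widehat X\to X$ be the cover associated with a characteristic subgroup of $\pi_1X$, and let $\hat f\colon D\to\widehat X$ be a lift of $f$. Then $\widehat X$ has a $G$-action for which $p$ and $\hat f$ are $G$-maps.*

*Proof.* Since the subgroup is characteristic, the cover is regular and every $g\in G$ lifts to an automorphism of $\widehat X$. The deck group permutes the lifts of $g$ simply transitively.

If $\tilde g$ is one such lift, then $\tilde g\circ\hat f$ and $\hat f\circ g$ both lift $g\circ f$. As $D$ is connected, they differ by a unique deck transformation. Hence there is exactly one lift $\hat g$ of $g$ with $\hat g\circ\hat f=\hat f\circ g$. By uniqueness, $g\mapsto\hat g$ is a homomorphism.

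If $\hat g$ preserves an open cell, then $g$ fixes the image of that cell pointwise. Since $p$ is injective on the open cell, $\hat g$ fixes it pointwise as well. ∎

**Lemma 2.2** (A finite one-connected source). *Let a finite group $G$ act on a one-connected 2-complex $Y$, and let $K\subset Y$ be a finite subcomplex. Then there are a finite one-connected $G$-complex $D\supset K$ and a $G$-map $D\to Y$ extending the inclusion of $K$.*

*Proof.* Let $L$ be a finite connected $G$-invariant subcomplex of $Y$ containing $K$. Choose closed edge paths $\gamma_1,\dots,\gamma_s$ that generate $\pi_1L$. Each $\gamma_j$ is the boundary path of a disk diagram $\Delta_j\to Y$.

For each $g\in G$ and each $j$, attach a copy $\{g\}\times\Delta_j$ to $L$ along its boundary subcomplex, using the $g$-translate of the diagram map. Call the result $D$. The group acts on $D$ by its given action on $L$ and by left multiplication on the first coordinate of each copy. The translated diagram maps define a $G$-map $D\to Y$.

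Each $\Delta_j$ is simply connected and has connected boundary subcomplex. By van Kampen's theorem, $\pi_1D$ is a quotient of $\pi_1L$ in which every $\gamma_j$ is trivial. Thus $D$ is one-connected. ∎

## 3. Equivariant towers and finite cores

### 3.1 Termination

For a finite connected complex $X$, we consider two covers: the universal cover, and the *maximal free abelian cover*. The second corresponds to the kernel of
$$\pi_1X\longrightarrow H_1(X;\mathbb Z)/\text{torsion}.$$
Both covers come from characteristic subgroups.

Fix one of these two kinds of cover, and let $f\colon D\to Y$ be as in Lemma 2.2. Put $X_0=f(D)$ and $f_0=f$. Given a surjective $G$-map $f_i\colon D\to X_i$, let $\widehat X_i\to X_i$ be the cover of the chosen kind. Since $D$ is one-connected, $f_i$ lifts to a map $f_{i+1}\colon D\to\widehat X_i$. Give $\widehat X_i$ the action of Lemma 2.1, and put
$$X_{i+1}=f_{i+1}(D).$$
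Every $X_i$ is a finite connected $G$-complex, and $X_i\to Y$ is an equivariant tower through which $f$ factors.

**Lemma 3.1** (The tower terminates). *For some $n$, the cover $\widehat X_n\to X_n$ is trivial.*

*Proof.* Let $v_i$ be the number of vertices of $X_i$. The maps $X_{i+1}\to X_i$ and $D\to X_i$ are surjective, so $v_i\le v_{i+1}\le |D^{(0)}|$. Hence $v_{n+1}=v_n$ for some $n$, and $X_{n+1}\to X_n$ is bijective on vertices.

Two distinct lifts of a cell of $X_n$ have distinct vertices at corresponding corners, by uniqueness of lifts. Therefore $X_{n+1}$ contains only one lift of each cell, and $X_{n+1}\to X_n$ is an isomorphism. Its inverse is a section of the connected cover $\widehat X_n\to X_n$, so that cover is trivial. ∎

### 3.2 Second homology

The next lemma is due to Adams [1].

**Lemma 3.2.** *Let $k$ be a field, and let $X$ be a 2-complex with $H_2(X;k)=0$. Then $H_2(X';k)=0$ whenever $X'$ is a subcomplex or an infinite cyclic cover of $X$.*

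*Proof.* In dimension two, $H_2$ is the group of 2-cycles. This proves the statement for subcomplexes.

For an infinite cyclic cover, the cellular chain groups are free $k[t^{\pm1}]$-modules. Reducing them modulo $t-1$ gives the chain groups of $X$. Suppose that $c\ne0$ is a 2-cycle of $X'$. Write $c=(t-1)^jc'$, where $c'$ is not divisible by $t-1$. Since the module of 1-chains is torsion-free, $c'$ is a cycle. Its reduction is a non-zero 2-cycle of $X$, a contradiction. ∎

### 3.3 Existence of finite cores

*Proof of Theorem 1.7.* For (1), carry out the construction of Section 3.1 with universal covers. By Lemma 3.1, some $X_n$ is one-connected. The inclusion of $K$ factors as $K\subset D\to X_n\to Y$.

For (2), use maximal free abelian covers, and put $Z=X_n$ with $n$ as in Lemma 3.1. Then $H_1(Z;\mathbb Q)=0$. A cover with deck group $\mathbb Z^r$ is a composition of $r$ infinite cyclic covers, so $Z\to Y$ is a cyclic tower.

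Since $Y$ is contractible, Lemma 3.2 gives $H_2(Z;k)=0$ for every field $k$. Taking $k=\mathbb Q$ shows that $H_2(Z;\mathbb Z)=0$ and $\chi(Z)=1$. Taking $k=\mathbb F_p$ then shows that $H_1(Z;\mathbb F_p)=0$ for every prime $p$. As $H_1(Z;\mathbb Z)$ is finitely generated, it vanishes. Thus $Z$ is acyclic. ∎

## 4. Applications

### 4.1 Complexes with non-positive towers

A composition of towers is a tower. Hence, if $X\to Y$ is a tower and $Y$ has non-positive towers, so does $X$. We use three known results.

**Theorem 4.1.**

1. (Segev [19]; see [15, Theorem 4.1].) *The fixed point set of a finite group acting on an acyclic 2-complex is empty or acyclic. The complex need not be finite.*
2. (Wise; see [4].) *A connected complex with non-positive towers has locally indicable fundamental group.*
3. (Howie [9].) *Let $K\subset L$ be connected 2-complexes with $H_2(L,K)=0$. If $\pi_1K$ is locally indicable, then $\pi_1K\to\pi_1L$ is injective.*

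Statement (3) is usually formulated for finite independent systems of equations. The general case follows because a null-homotopy uses only finitely many cells.

*Proof of Corollary 1.4.* Suppose that $Y^G=\emptyset$, and let $Z$ be as in Theorem 1.1(2). Then $\chi(Z)=1$, so $Z$ is contractible. This contradicts the existence of a non-trivial finite quotient of $\pi_1Z$. Hence $Y^G\neq\emptyset$.

By Theorem 4.1(1), $Y^G$ is acyclic, so $H_2(Y,Y^G)=0$. It is a connected subcomplex of $Y$, so it has non-positive towers. By Theorem 4.1(2) and (3), $\pi_1Y^G$ injects into $\pi_1Y=1$. Thus $Y^G$ is one-connected and acyclic, and hence contractible. ∎

### 4.2 Complexes that embed in 3-manifolds

We use the following result from a recent preprint of Ivanov. For a locally finite ambient complex that itself embeds in a 3-manifold, it is due to Chemtov and Wise [4, Corollary 2.8].

**Theorem 4.2** ([11, Theorem B]). *A finite connected subcomplex of an aspherical 2-complex is aspherical if it PL-embeds in a 3-manifold.*

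*Proof of Corollary 1.5.* Suppose that a finite group acts on $Y$ without a fixed point. Consider the complexes $X_i$ in the proof of Theorem 1.1(1). We claim that each PL-embeds in a 3-manifold.

This holds for $X_0$ by hypothesis. If $X_i$ embeds, let $N$ be a regular neighbourhood of it. The inclusion $X_i\subset N$ is a homotopy equivalence, so the universal cover of $X_i$ embeds in the universal cover of $N$. Therefore $X_{i+1}$ embeds too, which proves the claim.

Some $X_k$ is a non-aspherical subcomplex of a contractible 2-complex. This contradicts Theorem 4.2. ∎

### 4.3 Classifying spaces for proper actions

**Lemma 4.3.** *A one-connected 2-complex $X$ with non-positive towers is contractible.*

*Proof.* Let $c$ be a 2-cycle, supported in a finite subcomplex $K$. Apply Theorem 1.7(1) with the trivial group. The inclusion $K\to X$ factors through a tower $X_n\to X$, where $X_n$ is finite and one-connected.

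Since $\chi(X_n)\ge1$, the complex $X_n$ is contractible. Hence $c$ is zero in $H_2(X)$. So $X$ is one-connected and acyclic. ∎

*Proof of Theorem 1.6.* The first assertion is Corollary 1.4.

For the second, we use the core theorem of [7, Section 4]: if a finitely presented group $\Lambda$ acts properly on a one-connected complex $Y$, then there are a one-connected cocompact $\Lambda$-complex $X$ and an equivariant tower $X\to Y$.

The action on $X$ is proper, by equivariance. The complex $X$ has non-positive towers, so it is contractible by Lemma 4.3. By Corollary 1.4, every finite subgroup of $\Lambda$ has a contractible fixed point set in $X$. ∎

**Remark 4.4** (What remains). By Theorem 1.1, either of two statements would complete the proof of the Casacuberta–Dicks conjecture:

- Finite connected subcomplexes of contractible 2-complexes are aspherical.
- A finite acyclic complex with a cyclic tower into a contractible 2-complex has fundamental group with no non-trivial finite quotient.

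When the tower is an inclusion, the second statement follows from the theorem of Gerstenhaber and Rothaus [6]; compare [2, Proposition 5]. The proof of Howie's conjecture announced in [16] would strengthen the conclusion in that case to simple connectivity. We have not been able to prove the second statement for towers that involve covering maps.
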